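\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}{Remark}

\title{\textbf{An exact synchronization criterion for a class of Chua's systems with exponential or other static feedback coupling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which static couplings on the first variable synchronize two cubic or tunnel diode Chua's circuits for every bounded forcing and all initial states. The condition is necessary and sufficient, and it involves only two scalar return maps. Outside one degenerate case, it also makes the whole error decay exponentially to a level proportional to the disturbance. For linear coupling it gives the critical gain, which lies strictly below every gain that a quadratic Lyapunov function of the error can certify. For the exponential coupling of Louodop et al.\ it replaces a condition for practical synchronization by an exact condition for complete synchronization.
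\end{abstract}

\section{Introduction}

Since the work of Pecora and Carroll [1], a basic question about coupled chaotic circuits has been how much coupling is needed to synchronize them. When the transmitter is driven by a signal that is not known in advance, the coupling must work for every such signal. Chua's circuit [2] and its tunnel diode version [3] are standard test cases.

Louodop, Fotsin, Megam Ngouonkadi, Bowong and Cerdeira [4] couple two forced Chua's systems through the law $U=-\varphi(\exp(ke_1)-1)$, where $e_1$ is the error in the first variable. They argue that the error is ultimately small when $\varphi k\ge\alpha RL$. Here $\alpha,R$ are circuit parameters and $L$ is a Lipschitz constant of the nonlinearity. Their bound concerns $e_1$ only, depends on an assumed bound for the error, and does not vanish with the disturbance.

For linear coupling with gain $K$, the usual Lyapunov condition is the passivity bound: $K$ must cancel the most negative slope of the nonlinearity. See [5] and the comparison in [6]. Later work gives sufficient conditions for sector couplings [6], adaptive finite-time couplings [7] and integral couplings [8]. Piecewise quadratic Lyapunov functions give numerical sufficient conditions that can improve on the circle criterion [9].

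Exact results come from the theory of absolute stability, which was linked to incremental stability in [10]. That theory provides non-quadratic Lyapunov functions [11] and, for third-order systems with a linear sector, criteria based on extremal or periodic motions [12,13]. We borrow its idea of looking for a worst trajectory; see [14] for a survey. In our problem, however, the sector is unbounded, and its lower edge is curved and asymmetric.

In this work we identify the worst trajectory explicitly. It follows the smallest slope of the nonlinearity for half an oscillation, after which $e_1$ is sent abruptly to zero, as in a first-order reset element [15]. We prove that this trajectory bounds all others and that a suitable forcing imitates it. This gives a necessary and sufficient condition for the given pair of circuits. To our knowledge, neither this condition nor the resulting critical gain was known.

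Section 2 sets up the problem and the return maps. Section 3 states and proves the main results. Section 4 applies them to the circuits of [4], and Section 5 concludes.

\section{Formulation of the problem}

As in [4], the master and slave systems are
\begin{equation}\label{ms}
\left\{\begin{aligned}
\dot x_1&=\alpha[x_2-x_1-Rf(x_1)]+d(\tau),\\
\dot x_2&=\beta[x_1-x_2+Rx_3],\\
\dot x_3&=\gamma[v(\tau)-x_2],
\end{aligned}\right.
\quad
\left\{\begin{aligned}
\dot y_1&=\alpha[y_2-y_1-Rf(y_1)]-u(y_1-x_1),\\
\dot y_2&=\beta[y_1-y_2+Ry_3],\\
\dot y_3&=\gamma[v(\tau)-y_2].
\end{aligned}\right.
\end{equation}
The constants $\alpha,\beta,\gamma,R$ are positive. The forcing $v$ and the disturbance $d$ are bounded and continuous, with $|d|\le D$. Put $\delta=\gamma R$ and $\omega^2=\beta\delta$. We assume:
\begin{description}
\item[(i)] $\beta<4\delta$, that is, the $(x_2,x_3)$ subsystem is underdamped.
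\item[(ii)] $f\in C^2$ and $f'(x)\to+\infty$ as $|x|\to\infty$.
\item[(iii)] $u\in C^1$ and $p\,u(p)\ge0$ for all $p$.
\end{description}
The parameters of [4] satisfy (i), and its cubic and tunnel diode nonlinearities satisfy (ii). The piecewise linear diode is treated in Corollary \ref{cor2}. Assumption (iii) covers $u(p)=Kp$ with $K\ge 0$ and $u(p)=\varphi(\exp(kp)-1)$ with $\varphi,k>0$.

Let $e=y-x$. We call $u$ \emph{synchronizing} if, when $d=0$, we have $e(\tau)\to0$ for every bounded continuous $v$ and all initial states. In the variables $w=(p,q,z)=(e_1,e_2,-Re_3)$ the error obeys
\begin{equation}\label{err}
\dot p=\alpha q-H(x_1,p)-d,\qquad \dot q=\beta(p-q-z),\qquad \dot z=\delta q,
\end{equation}
where $H(x,p)=\alpha p+\alpha R[f(x+p)-f(x)]+u(p)$. For $p\ge0$ define
\begin{equation}\label{hpm}
m(p)=\min_x\,[f(x+p)-f(x)],\qquad h_\pm(p)=\alpha p+\alpha R\,m(p)\pm u(\pm p).
\end{equation}
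Thus $h_+(p)=\min_xH(x,p)$ and $h_-(p)=\min_x[-H(x,-p)]$.

By (ii), for $p$ in a bounded range the minimum is attained in a fixed compact set, so $m$ is locally Lipschitz. Moreover $m(p)/p$ tends to $+\infty$ as $p\to\infty$ and to $\min f'$ as $p\to0$. Hence both $h_\pm$ have at the origin the slope
\[
\mu_0=\alpha+\alpha R\min f'+u'(0).
\]

Call a locally Lipschitz function $h$ on $[0,\infty)$ \emph{admissible} if $h(0)=0$ and $h(p)>0$ for $p>0$. We extend it as an odd function. For $r>0$ consider
\begin{equation}\label{arc}
\dot p=\alpha q-h(p),\qquad \dot q=\beta(p-q-z),\qquad \dot z=\delta q,\qquad w(0)=(0,0,-r).
\end{equation}
Since $\dot q(0)=\beta r>0$, there is a maximal interval $(0,T)$, with $T\le\infty$, on which $q>0$. We call this part of the solution the \emph{arc from $-r$}. As $h(p)/p$ is locally bounded, variation of constants gives $p>0$ on $(0,T)$, and also at $T$ if $T<\infty$. Hence $\dot p\le\alpha q$ there, and the arc does not blow up. Since $z$ increases along it, we can define the return map
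\[
P_h(r)=\lim_{\tau\uparrow T}z(\tau)\le+\infty,\qquad P_h(\infty)=\infty .
\]
We write $P_\pm$ for $P_{h_\pm}$. If $h(p)=\mu p$ with $\mu>0$, then $P_h(r)=\rho(\mu)r$, where $\rho(\mu)$ is obtained from a linear system with constant coefficients. The number
\[
\mu_*=\inf\{\mu>0:\ \rho(\mu)\le1\}
\]
depends only on $\alpha,\beta,\delta$.

\section{Main results}

\begin{theorem}\label{t1}
Under (i)--(iii), the coupling $u$ is synchronizing if and only if
\begin{align}
&h_+(p)>0\ \text{ and }\ h_-(p)>0\quad\text{for all }p>0,\tag{C1}\\
&P_-(P_+(r))\le r\quad\text{for all }r>0.\tag{C2}
\end{align}
If these conditions hold and $\mu_0>0$, then for every $M$ there are $C,\lambda>0$ such that
\begin{equation}\label{iss}
\|e(\tau)\|\le C\exp(-\lambda\tau)\|e(0)\|+CD\qquad(\tau\ge0)
\end{equation}
for all $D\ge 0$, all master trajectories with $|x_1|\le M$ and all initial states of the slave.
\end{theorem}

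Estimate (\ref{iss}) is an exponential form of input-to-state stability [16]. We shall see that every master trajectory is bounded. By the next theorem, the proviso $\mu_0>0$ is automatic when $\mu_*>0$, which is the case in [4].

\begin{theorem}\label{t2}
Assume (i).
\begin{description}
\item[(a)] Let $h_\pm$ be any admissible functions. If $h_\pm(p)\ge\mu_*p$ for all $p>0$, then (C2) holds. Conversely, if (C2) holds and $h_\pm(p)/p\to\mu_0$ as $p\to0$, then $\mu_0\ge\mu_*$.
\item[(b)] We have $\mu_*<\alpha$. Also $\mu_*>\mu_H$ whenever the Routh--Hurwitz threshold
\[
\mu_H=\tfrac12\Big[\alpha-\beta+\sqrt{(\alpha+\beta)^2-4\omega^2}\Big]
\]
is real and positive.
\item[(c)] We have $\mu_*\le\mu$ for every $\mu\in(0,\alpha)$ such that
\begin{equation}\label{test}
\nu_\mu^2:=\frac{\mu\omega^2}{\mu+\beta}-\frac{\beta^2}4>0
\qquad\text{and}\qquad
\sqrt{\mu(\alpha-\mu)}\le\frac{2\nu_\mu}{\pi}\arcsin\sqrt{\frac\mu\alpha}.
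\end{equation}
\end{description}
\end{theorem}

We first show that each arc is a barrier for the error. We deduce that (C2) excludes nonzero errors that are bounded on the whole time axis. Sufficiency then follows by compactness, and necessity by constructing a forcing.

\subsection{The arcs as barriers}

\begin{lemma}\label{l1}
Let $h$ be admissible. If $P_h(r)<\infty$, then $T<\infty$ and $0<p(T)<P_h(r)$. If admissible functions $h_n$ tend to $h$ locally uniformly and $r_n\to r>0$, then $\liminf P_{h_n}(r_n)\ge P_h(r)$. If in addition $P_h(r)<\infty$, then the arcs converge uniformly, together with their end points.
\end{lemma}

\begin{proof}
Suppose that $P_h(r)<\infty$ and $T=\infty$. Then $q$ is integrable. From $p(\tau)+\int_0^\tau h(p)=\alpha\int_0^\tau q$ we see that $p$ is bounded and $h(p)$ is integrable. So $w$ and $\dot w$ are bounded, and $p,q\to0$. Now $\dot q\to-\beta P_h(r)$ forces $P_h(r)=0$, so $z<0$ for all time. But
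\[
\ddot z+\beta\dot z+\omega^2z=\omega^2p\ge0,\qquad z(0)=-r,\quad\dot z(0)=0 .
\]
By (i), $\nu_0=(\omega^2-\beta^2/4)^{1/2}$ is real and positive. The impulse response of this equation is nonnegative on $[0,\pi/\nu_0]$. Hence $z(\pi/\nu_0)\ge r\exp(-\beta\pi/2\nu_0)>0$, a contradiction.

So $T<\infty$ and $\dot q(T)\le0$. If $\dot q(T)=0$, then $\ddot q(T)=-\beta h(p(T))<0$, which contradicts $q>0$ before $T$. Thus $\dot q(T)<0$, that is, $p(T)<z(T)$.

Solutions of (\ref{arc}) depend continuously on $(h,r)$ in the $C^1$ norm on compact time intervals. As $\dot q(0)>0$, for each $\tau_1<T$ we have $q_n>0$ on $(0,\tau_1]$ for large $n$. This gives the lower limit. If $P_h(r)<\infty$, then $\dot q(T)<0$ also gives $T_n\to T$.
\end{proof}

We compare the arcs with solutions of
\begin{equation}\label{ltv}
\dot p=\alpha q-g(\tau)p,\qquad \dot q=\beta(p-q-z),\qquad \dot z=\delta q,
\end{equation}
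where $g$ is measurable and locally bounded. Relations involving $g$ are meant almost everywhere.

If $P_h(s)<\infty$, the arc from $-s$ is a graph $p=\Pi_s(z)$, $q=Q_s(z)$ over $[-s,P_h(s)]$. Both functions are continuous, and in the interior they are positive and satisfy
\begin{equation}\label{graph}
\delta\Pi_s'=\alpha-\frac{h(\Pi_s)}{Q_s},\qquad \delta Q_s'=\beta\,\frac{\Pi_s-Q_s-z}{Q_s}.
\end{equation}
Define the open set
\[
\mathcal O_s=\{w:\ -s<z<P_h(s),\ \ p<\Pi_s(z),\ \ q<Q_s(z)\}.
\]
It contains every point with $p\le0$, $q\le0$ and $-s<z\le0$.

\begin{lemma}\label{l2}
Let $0<r<s$ and $P_h(s)<\infty$. Let $w$ solve (\ref{ltv}), with $z\ge-r$ at all times and $gp\ge h(p)$ whenever $p>0$. Once $w$ is in $\mathcal O_s$, it stays there.
\end{lemma}

\begin{proof}
Put $\xi=\Pi_s(z)-p$ and $\eta=Q_s(z)-q$. From (\ref{ltv}) and (\ref{graph}), whatever the sign of $q$,
\begin{equation}\label{coop}
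\dot\xi=gp-h(\Pi_s)+\frac{h(\Pi_s)}{Q_s}\,\eta,\qquad
\dot\eta=\beta\xi-\beta\,\frac{\Pi_s-z}{Q_s}\,\eta .
\end{equation}
By Lemma \ref{l1}, $\Pi_s-z<0$ near $z=P_h(s)$. Hence $(\Pi_s-z)/Q_s$ is bounded above on $[-r,P_h(s))$.

Suppose that $\tau_1$ is a first exit time. Before it $\dot\eta\ge-C\eta$, so $\eta(\tau_1)>0$. If $z(\tau_1)=P_h(s)$, then $q(\tau_1)=-\eta(\tau_1)<0$, which is impossible because $z$ arrives from below. Therefore $z(\tau_1)<P_h(s)$ and $\xi(\tau_1)=0$. In particular $p(\tau_1)>0$. Just before $\tau_1$ we then have $\dot\xi\ge h(p)-h(\Pi_s)\ge-C\xi$. This gives $\xi(\tau_1)>0$, a contradiction.
\end{proof}

Applying Lemma \ref{l2} to the arc of a larger admissible function, we obtain
\begin{equation}\label{mono}
\tilde h\ge h,\quad r\le s\quad\Longrightarrow\quad P_{\tilde h}(r)\le P_h(s).
\end{equation}
The case $r=s$ follows from the case $r<s$ by the continuity in Lemma \ref{l1}.

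\subsection{Errors bounded for all time}

For admissible $h_\pm$, let $H_*(p)=h_+(p)$ for $p\ge0$ and $H_*(p)=-h_-(-p)$ for $p\le0$. A \emph{complete motion} is a bounded solution of (\ref{ltv}) on all of $\mathbb R$, with $g$ bounded and
\begin{equation}\label{sector}
g\,p^2\ge p\,H_*(p).
\end{equation}
We shall use the following compactness property. If $w_n$ and $g_n$ are uniformly bounded and satisfy (\ref{ltv}) and (\ref{sector}) on intervals exhausting $\mathbb R$, then a subsequence converges to a complete motion. Indeed, we may take $w_n\to w$ locally uniformly and $g_n\to g$ weakly-$*$, and both relations pass to the limit.

\begin{lemma}\label{l3}
Let $r>0$ and $P_+(r)<\infty$, and let $w$ be a complete motion with $z\ge-r$. Then $z\le P_+(r)$. If $z(\tau_1)=P_+(r)$, then $p(\tau_1)>0$, and $w=(0,0,-r)$ at some earlier time.
\end{lemma}

\begin{proof}
Take $h=h_+$ and $s>r$ with $P_+(s)<\infty$. We first show that $w\in\mathcal O_s$ at arbitrarily early times. The bounded function $\zeta=p-\alpha z/\delta$ satisfies $\dot\zeta=-gp$.

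Suppose that $p\ge0$ on some half-line $(-\infty,\tau']$, or that $p\le0$ there. Then $\zeta$ is monotone, so $|H_*(p)|$ is integrable on the half-line. As $p$ is bounded and Lipschitz, $p\to0$ at $-\infty$. The pair $(q,z)$ is a bounded solution of a stable linear system with input $p$, so $w\to0\in\mathcal O_s$ at $-\infty$.

Otherwise there are arbitrarily early intervals $(\tau',\tau'')$ on which $p<0$, with $p=0$ at both ends. There $\zeta$ increases strictly, so $z(\tau'')<z(\tau')$. Also $\alpha q(\tau'')=\dot p(\tau'')\ge0$. Let $\tau_0\in(\tau',\tau'']$ minimize $z$ on $[\tau',\tau'']$. Whether or not $\tau_0=\tau''$, we get $q(\tau_0)=0$ and $\dot q(\tau_0)\ge0$. Thus $-r\le z\le p\le0$ at $\tau_0$, and $w(\tau_0)\in\mathcal O_s$.

By Lemma \ref{l2}, $w\in\mathcal O_s$ at all times. Letting $s\downarrow r$ and using Lemma \ref{l1}, we get
\[
z\le P_+(r),\qquad \xi:=\Pi_r(z)-p\ge0,\qquad \eta:=Q_r(z)-q\ge0 .
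\]

Now let $z(\tau_1)=P_+(r)$. This is a maximum of $z$, so $q(\tau_1)=0$ and $\eta(\tau_1)=0$. By Lemma \ref{l1}, $p\le\Pi_r(z)<z$ at $\tau_1$, so $\dot q(\tau_1)<0$. Hence there is a maximal interval $I$ with right end $\tau_1$ on which $-r<z<P_+(r)$. For $\tau\in I$, (\ref{coop}) gives $\dot\eta\ge-C_\tau\eta$ on $[\tau,\tau_1)$. Since $\eta(\tau_1)=0$, it follows that $\eta=0$ on $I$, and then $\xi=0$ by (\ref{coop}). So $w$ runs along the arc from $-r$ with the arc's own speed $\dot z=\delta Q_r(z)$. Therefore $w(\tau_1-T)=(0,0,-r)$ and $p(\tau_1)=\Pi_r(P_+(r))>0$.
\end{proof}

The substitution $w\mapsto-w$ exchanges $h_+$ and $h_-$, and gives a mirror version of Lemma \ref{l3}.

\begin{lemma}\label{l4}
If admissible functions $h_\pm$ satisfy (C2), then the only complete motion is $w=0$.
\end{lemma}

\begin{proof}
Let $r=-\inf z$, and suppose that $r>0$. Put $s=P_+(r)$, which is finite by (C2). Lemma \ref{l3} and its mirror version give $z\le s$ and $z\ge-P_-(s)\ge-r$. Hence $P_-(s)=r$.

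A limit of time translates of $w$ is a complete motion with $-r\le z\le s$ and $z(0)=-r$. By the mirror equality case, it passes through $(0,0,s)$. But $s=P_+(r)$, so the equality case of Lemma \ref{l3} says that $p>0$ at that moment. This is a contradiction.

So $z\ge0$, and Lemma \ref{l3} gives $z\le P_+(\varepsilon)$ for all $\varepsilon>0$. If $\sup z>0$, then (\ref{mono}) yields $0<P_-(\sup z)\le P_-(P_+(\varepsilon))\le\varepsilon$ for all $\varepsilon$, which is absurd. Thus $z=0$, and then $q=p=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

For $\mu=\alpha$, the energy $V=p^2/\alpha+q^2/\beta+z^2/\delta$ satisfies $\dot V=-2(p-q)^2$ along the arc from $-1$. So $\rho(\alpha)$ is finite and $p(T)^2/\alpha+\rho(\alpha)^2/\delta\le1/\delta$. As $p(T)>0$, we get $\rho(\alpha)<1$, and $\mu_*<\alpha$ by continuity. By (\ref{mono}) and Lemma \ref{l1}, $\rho$ is nonincreasing and lower semicontinuous. Hence, for $\mu>0$,
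\begin{equation}\label{rho}
\rho(\mu)\le1\iff\mu\ge\mu_* .
\end{equation}

(a) Let $h_\pm\ge\mu_*p$. By (\ref{mono}) and (\ref{rho}), the return maps of $h_\pm+\varepsilon p$ are at most $r$. Letting $\varepsilon\to0$ gives $P_\pm(r)\le r$, hence (C2).

Conversely, assume (C2) and take $\mu>\mu_0$. By (\ref{mono}), the functions $\tilde h_\pm=h_\pm+(\mu-\mu_0)p$ also satisfy (C2). As $r\to0$, the rescaled functions $\tilde h_\pm(rp)/r$ tend to $\mu p$ locally uniformly. Lemma \ref{l1} then gives $\liminf_{r\to0}P_{\tilde h_\pm}(r)/r\ge\rho(\mu)$. If $\rho(\mu)>1$, both maps exceed $r$ for small $r$, and by (\ref{mono}) so does their composition. This contradicts (C2). So $\mu\ge\mu_*$ for every $\mu>\mu_0$.

(b) It remains to treat $\mu_H$. For $g\equiv\mu$, system (\ref{ltv}) has the characteristic polynomial
\[
\Delta(s)=(s+\mu)(s^2+\beta s+\omega^2)-\alpha\beta s .
\]
At $\mu=\mu_H$ we have $(\mu+\beta)(\alpha-\mu)=\omega^2$, and $\Delta=(s+\mu+\beta)\big(s^2+\mu\omega^2/(\mu+\beta)\big)$. So there is a nonzero periodic complete motion for $h_\pm=\mu_Hp$. Lemma \ref{l4} and (\ref{rho}) give $\mu_H<\mu_*$.

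(c) Write $\mu=\alpha\sin^2\vartheta$ with $0<\vartheta<\pi/2$, and $\Omega=\sqrt{\mu(\alpha-\mu)}$. Then (\ref{test}) reads $\pi\Omega/\nu_\mu\le2\vartheta$. In particular $\Omega<\nu_\mu$, so $(\mu+\beta)(\alpha-\mu)<\omega^2$. Therefore
\[
\Delta(-\mu)=\alpha\beta\mu>0,\qquad \Delta(-\mu-\beta)=\beta[(\mu+\beta)(\alpha-\mu)-\omega^2]<0 .
\]
It follows that $\Delta=(s+\kappa)((s-\sigma)^2+\nu^2)$ with $\mu<\kappa<\mu+\beta$. Here $2\sigma=\kappa-\mu-\beta\in(-\beta,0)$ and $\sigma^2+\nu^2=\mu\omega^2/\kappa$, so $\nu>\nu_\mu$.

For the solution starting at $(0,0,-1)$, the Laplace transform of $q$ is $\beta(s+\mu)/\Delta(s)$. Thus, with $E(\tau)=\exp(\sigma\tau)\sin(\nu\tau)/\nu$,
\[
q(\tau)=\beta E(\tau)-\beta(\kappa-\mu)\int_0^\tau\exp(-\kappa(\tau-t))E(t)\,dt .
\]
Hence $q(\pi/\nu)<0$. So $T<\pi/\nu$ and $\Omega T<2\vartheta<\pi$.

The derivative of $q^2/2\beta+z^2/2\delta$ is $q(p-q)$. We substitute $\alpha q=\dot p+\mu p$, use $\alpha/2-\mu=\Omega\cot2\vartheta$, and integrate by parts with $p(0)=0$:
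\begin{align*}
\frac{\alpha^2}{2\delta}\big(\rho(\mu)^2-1\big)
&=\int_0^T(\Omega^2p^2-\dot p^2)\,d\tau+\Big(\frac\alpha2-\mu\Big)p(T)^2\\
&=-\int_0^T(\dot p-\Omega p\cot\Omega\tau)^2d\tau+\Omega(\cot2\vartheta-\cot\Omega T)\,p(T)^2<0 .
\end{align*}
So $\mu\ge\mu_*$. \qed

\subsection{Proof of Theorem \ref{t1}: sufficiency}

\begin{lemma}\label{l5}
Let admissible $h_\pm$ satisfy (C2), with $h_\pm(p)/p\to\mu_0>0$ as $p\to0$. Consider (\ref{ltv}) with a term $-d$, $|d|\le D$, added to the first equation. Given $B$ and $G$, there are $C,\lambda>0$ such that every solution on $[0,\infty)$ with $\|w\|\le B$, $|g|\le G$ and (\ref{sector}) satisfies
\[
\|w(\tau)\|\le C\exp(-\lambda\tau)\|w(0)\|+CD .
\]
\end{lemma}

\begin{proof}
We claim that there is $\theta>0$ such that all these solutions satisfy
\begin{equation}\label{half}
\|w(\tau)\|\le\tfrac12\sup_{[\tau-\theta,\tau+\theta]}\|w\|+\theta D\qquad(\tau\ge\theta).
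\end{equation}
If not, after time translations there are solutions $w_n$ on $[-n,n]$, with suprema $S_n\le B$, such that $\|w_n(0)\|>S_n/2+nD_n$. Then $D_n/S_n\to0$. Along a subsequence, $S_n\to S$, $g_n\to g$ weakly-$*$, and $w_n/S_n$ tends locally uniformly to a bounded solution $\bar w\ne0$ of (\ref{ltv}) on $\mathbb R$. If $S>0$, then $S\bar w$ is a complete motion for $h_\pm$. If $S=0$, then $\bar w$ is a complete motion for the linear pair $\mu_0p$, which satisfies (C2) by Theorem \ref{t2}(a). Both cases contradict Lemma \ref{l4}.

Let $A(\tau)=\sup_{[\tau,\infty)}\|w\|$. By (\ref{half}), $A(\tau+\theta)\le A(\tau)/2+\theta D$, so $A(\tau)\le2^{1-\tau/\theta}A(0)+2\theta D$. Also $A(0)\le\max\{\sup_{[0,\theta]}\|w\|,\,2\theta D\}$. By Gronwall's inequality, this is at most $C(\|w(0)\|+D)$.
\end{proof}

We next bound the solutions of (\ref{err}), without using (C1) or (C2). The $(q,z)$ subsystem is stable, so some positive definite quadratic form $V_0(q,z)$ satisfies $\dot V_0\le-q^2-z^2+C_1p^2$. For $W=p^2+V_0$ we get
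\[
\dot W\le-\tfrac12(q^2+z^2)+C_2p^2-2pH(x_1,p)+D^2 .
\]
By (iii), $pH\ge\alpha R|p|\,m(|p|)$, and $m(p)/p\to\infty$. Hence
\begin{equation}\label{diss}
\dot W\le-2\lambda_0W+C_0+D^2,
\end{equation}
with positive constants independent of $x_1$. The same computation applies to the master in the variables $(x_1,x_2,-Rx_3)$, because $f(x)/x\to+\infty$ as $|x|\to\infty$ and $v$ is bounded. So all solutions of (\ref{ms}) exist and are bounded on $[0,\infty)$.

Put $g=H(x_1,p)/p$, and $g=0$ where $p=0$. This function satisfies (\ref{sector}), and it is bounded in terms of bounds for $x_1$ and $p$. Assume (C1), (C2) and $d=0$. If $\|w(\tau_n)\|\ge\varepsilon>0$ with $\tau_n\to\infty$, then a limit of translates is a nonzero complete motion, contrary to Lemma \ref{l4}. Thus $u$ is synchronizing.

Finally, let $\mu_0>0$. For $D\ge1$, (\ref{iss}) follows directly from (\ref{diss}). For $D\le1$, put $W_0=(C_0+1)/\lambda_0$. While $W\ge W_0$ we have $\dot W\le-\lambda_0W$, and the set $\{W\le W_0\}$ is invariant. From the time of entry into this set, Lemma \ref{l5} applies, with $B$ and $G$ depending only on $M$ and the system. Combining the two estimates gives (\ref{iss}). \qed

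\subsection{Proof of Theorem \ref{t1}: necessity}

Let $d=0$. Any smooth function $x_1$ that is bounded together with its first three derivatives is the first component of a master trajectory. Indeed, it suffices to put
\begin{equation}\label{flat}
x_2=\frac{\dot x_1}\alpha+x_1+Rf(x_1),\qquad
x_3=\frac1R\Big(\frac{\dot x_2}\beta-x_1+x_2\Big),\qquad
v=\frac{\dot x_3}\gamma+x_2,
\end{equation}
and this $v$ is bounded and continuous. We may therefore treat $x_1$ as a control in (\ref{err}).

Suppose that (C1) fails. Then $pH(x,p)\le0$ for some $x$ and some $p\ne0$. Since $pH(x,p)\to+\infty$ as $x\to\infty$, there is $\bar x$ with $H(\bar x,p)=0$. For $x_1\equiv\bar x$, the point $(p,0,p)$ is a nonzero equilibrium of (\ref{err}).

Suppose now that (C1) holds and $P_-(P_+(r_0))>r_0$. Let $\mathcal B=\{W\le W_1\}$, with $W_1\ge W_0$ so large that $(0,0,-r_0)\in\mathcal B$. By (\ref{diss}), $\mathcal B$ is invariant for every control. We use two ideal operations:
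\begin{itemize}
\item the \emph{extremal flow}, which is (\ref{err}) with $H(x_1,p)$ replaced by $H_*(p)$;
\item the \emph{reset} $(p,q,z)\mapsto(0,q,z)$.
\end{itemize}
By (\ref{hpm}), $H_*(p)=H(X(p),p)$ for some locally bounded function $X$. So (\ref{diss}) holds for the extremal flow, and $P_\pm$ are finite. Both operations preserve $\mathcal B$.

Each operation can be approximated arbitrarily well by a step function $x_1$. For a finite piece of the extremal flow, take $x_1=X(p(\tau_j))$ on the intervals $[\tau_j,\tau_{j+1})$ of a fine partition. Then $H(x_1,p)-H_*(p)$ is uniformly small along that piece, and Gronwall's inequality applies. For the reset, fix $G$ and hold $x_1$ at a constant so large that $pH(x_1,p)\ge Gp^2$ on $\mathcal B$, which is possible by (ii). After the time $G^{-1/2}$ we have $p=O(1/G)$, while $q$ and $z$ have changed by $O(G^{-1/2})$.

A step function can in turn be approximated in $L^1$ by uniformly bounded smooth functions that vanish near the ends of its interval. The corresponding solutions converge uniformly. For a fixed control the solution depends continuously on its initial point, so finite compositions of the two operations can be approximated as well.

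Let $\Sigma=\{(0,0,-r)\in\mathcal B:\ r\ge r_0\}$. Define a map $\Phi$ near $\Sigma$ as follows: flow until $q$ crosses zero downwards, reset, flow until $q$ crosses zero upwards, and reset. The crossings are transversal by Lemma \ref{l1}, so $\Phi$ is continuous. On $\Sigma$,
\[
\Phi(0,0,-r)=\big(0,0,-P_-(P_+(r))\big),\qquad P_-(P_+(r))\ge P_-(P_+(r_0))>r_0 .
\]
Hence, for small $\varepsilon\in(0,r_0)$, the compact set $N=\{w\in\mathcal B:\operatorname{dist}(w,\Sigma)\le\varepsilon\}$ satisfies $\Phi(N)\subset\Sigma$ and $0\notin N$.

For each $w\in N$, choose a smooth control on a finite interval, vanishing near both ends, that steers $w$ to a distance less than $\varepsilon$ from $\Sigma$. The same control steers all nearby points of $N$ into $N$. By compactness, finitely many controls serve all of $N$. Start in $N$ and concatenate them indefinitely. The resulting $x_1$ is smooth, each of its derivatives is bounded, and the error returns to $N$ at times tending to infinity. By (\ref{flat}), $u$ is not synchronizing. \qed

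\section{Applications}

\subsection{Chaotic systems}

Consider the tunnel diode $f(x)=a_1(x-b)^3-a_2(x-b)+a_3$, with $a_1>0$ and $Ra_2>1$. The minimum in (\ref{hpm}) is attained at $x=b-p/2$, and $m(p)=a_1p^3/4-a_2p$. Put
\[
c=\frac{\alpha Ra_1}4,\qquad \ell=\alpha Ra_2-\alpha,\qquad K_*=\ell+\mu_*,\qquad
\Psi(K)=\max_{p\ge0}(Kp-cp^3)=\frac{2K^{3/2}}{3\sqrt{3c}} .
\]
Then $h_\pm(p)=cp^3-\ell p\pm u(\pm p)$ and $\mu_0=u'(0)-\ell$.

\begin{corollary}\label{cor1}
Assume (i), and let $f$ be as above.
\begin{description}
\item[(a)] The linear coupling $u=Kp$ is synchronizing if and only if $K\ge K_*$. The critical gain $K_*$ is strictly smaller than the passivity bound $\alpha Ra_2$. No coupling satisfying (iii) with $u'(0)<K_*$ is synchronizing.
\item[(b)] For each $k>0$ there is $\varphi_*(k)$ such that the exponential coupling is synchronizing for $\varphi>\varphi_*(k)$ and is not for $\varphi<\varphi_*(k)$. It satisfies
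\[
\max\Big\{\frac{K_*}k,\ \Psi(\ell)\Big\}\le\varphi_*(k)\le\frac{K_*}k+\Psi(K_*).
\]
The coupling is also synchronizing whenever
\begin{equation}\label{smallk}
\varphi k-\frac{\varphi^2k^4}{16c}\ge K_* .
\end{equation}
In particular $k\varphi_*(k)=K_*+O(k^2)$ as $k\to0$.
\end{description}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{t1} and Theorem \ref{t2}(a),(b).

In (b), both $h_\pm$ increase with $\varphi$, so (\ref{mono}) gives the existence of a threshold. Part (a) gives $\varphi_*\ge K_*/k$. We have
\[
h_+(p)\ge h_-(p)=cp^3-\ell p+\varphi(1-\exp(-kp)).
\]
If $\varphi\le\Psi(\ell)$, then $h_-(\sqrt{\ell/3c})<0$ and (C1) fails. For the sufficient conditions it is enough to check that $h_-(p)>\mu_*p$ for $p>0$. If $\varphi\ge K_*/k+\Psi(K_*)$, this follows from
\[
1-\exp(-kp)>\frac{kp}{1+kp},\qquad (K_*p-cp^3)\,\frac{1+kp}{kp}\le\frac{K_*}k+\Psi(K_*).
\]
Under (\ref{smallk}), it follows from $1-\exp(-kp)>kp-k^2p^2/2$ and $cp^2-\varphi k^2p/2\ge-\varphi^2k^4/(16c)$.
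\end{proof}

The next statement does not use (ii). It uses instead the boundedness and Lipschitz assumptions of [4], so it includes the piecewise linear Chua's diode.

\begin{corollary}\label{cor2}
Assume (i) and use the exponential coupling. Suppose that $|e_1|\le B$ and $|f(y_1)-f(x_1)|\le L|e_1|$ along a pair of bounded trajectories. If
\[
\varphi\,\frac{1-\exp(-kB)}B>\alpha RL-(\alpha-\mu_*),
\]
then (\ref{iss}) holds, with constants depending only on the parameters, on $L$ and $B$, and on a bound for $\|e\|$.
\end{corollary}

\begin{proof}
The function $(\exp(kp)-1)/p$ is increasing. So $g=H/p$ is bounded and is at least $\mu:=\alpha-\alpha RL+\varphi(1-\exp(-kB))/B>\mu_*$. Apply Lemma \ref{l5} with $h_\pm=\mu p$.
\end{proof}

\subsection{Results and discussion}

The parameters of [4] are $\alpha=2.507463$, $\beta=0.2985075$, $\gamma=0.20875$, $R=16$, $a_1=1.3242872$ and $a_2=0.06922314$. The numbers below come from substitution in the formulas above; no simulation is involved.

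We have $\delta=3.34$, so (i) holds. Also $\omega^2\approx0.9970$, $\ell\approx0.2697$, $c\approx13.28$ and $\mu_H\approx2.090$. At $\mu=2.27$, the second inequality in (\ref{test}) has left side less than $0.735$ and right side greater than $0.742$. Thus $\mu_H<\mu_*\le2.27$, and
\[
2.35<K_*<2.54,\qquad\text{whereas}\qquad\alpha Ra_2\approx2.777 .
\]
For the value $k=3$ used in [4], the left side of (\ref{smallk}) exceeds $2.55$ at $\varphi=0.97$. Hence
\[
0.78<\varphi_*(3)\le0.97 .
\]
A tenth of the amplitude $\varphi=10$ used in [4] therefore already gives global exponential synchronization for every bounded forcing, together with (\ref{iss}).

\begin{rmq}
No lower bound on the product $\varphi k$ alone, such as $\varphi k\ge\alpha RL$, can make the error small. Fix $\varphi\le\Psi(\ell)$. For every $k$, the function $h_-$ has a zero $\bar p$ between $\sqrt{\ell/3c}$ and $\sqrt{\ell/c}$. With $d=0$ and a suitable constant $v$, the master then rests at $x_1=b+\bar p/2$ and the slave at $y_1=b-\bar p/2$. These states lie in a compact set independent of $k$, so one constant $L$ serves for all $k$. The error stays above $\sqrt{\ell/3c}$ as $\varphi k\to\infty$. The cause is that the exponential law saturates for negative errors.
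\end{rmq}

\begin{rmq}
For linear coupling with $K<\alpha Ra_2$, no fixed positive definite quadratic form $V(w)$ is nonincreasing along all errors. Indeed, linearization at $w=0$ gives (\ref{ltv}), where $g$ can take any value in $[\mu,\infty)$ and $\mu=K-\ell<\alpha$. Letting $g\to\infty$ forces $V=Ap^2+V_1(q,z)$ with $A>0$. The closed curve $p=q=\cos\omega\tau$, $z=(\delta/\omega)\sin\omega\tau$ satisfies the last two equations of (\ref{ltv}). The derivative of $V$ in the direction of the vector field with $g=\mu$, averaged over this curve, is therefore $A(\alpha-\mu)>0$. So the range $K_*\le K<\alpha Ra_2$ is out of reach of such Lyapunov functions.
\end{rmq}

\section{Conclusion}

For underdamped Chua's systems whose nonlinearity becomes arbitrarily steep, conditions (C1) and (C2) decide whether a static coupling synchronizes the pair for every bounded forcing. They give the critical linear gain, which lies strictly below the passivity bound, and the critical amplitude of the exponential coupling. When $\mu_0>0$, they also give exponential convergence and an ultimate error proportional to the disturbance.

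The criterion is exact for the worst forcing; one particular forcing may need less coupling. For the piecewise linear diode we obtain only a sufficient condition, because bounded slopes cannot produce the reset. The constants $C$ and $\lambda$ in (\ref{iss}) come from compactness and are not explicit.

\section*{References}

\noindent
[1] Pecora L M, Carroll T L. Synchronization in chaotic systems. Phys Rev Lett 1990;64:821-4.

\noindent
[2] Wu C W, Chua L O. A unified framework for synchronization and control of dynamical systems. Int J Bifurcation and Chaos 1994;4:979-98.

\noindent
[3] Markov A Y, Fradkov A L, Simin G S. Adaptive synchronization of chaotic generators based on tunnel diodes. Proc 35th IEEE Conf on Decision and Control 1996:2177-82.

\noindent
[4] Louodop P, Fotsin H, Megam Ngouonkadi E B, Bowong S, Cerdeira H A. Effective synchronization of a class of Chua's chaotic systems using an exponential feedback coupling. arXiv:1312.7124, 2013.

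\noindent
[5] Chen F, Zhang C, Ji G, Zhai S, Zhou S. Chua system chaos synchronization using single variable feedback based on LaSalle invariance principal. Proc IEEE Int Conf on Information and Automation 2010:301-4.

\noindent
[6] Feketa P, Schaum A, Meurer T, Michaelis D, Ochs K. Synchronization of nonlinearly coupled networks of Chua oscillators. arXiv:1904.00484, 2019.

\noindent
[7] Louodop P, Fotsin H, Kountchou M, Megam Ngouonkadi E B, Cerdeira H A, Bowong S. Finite-time synchronization of tunnel-diode-based chaotic oscillators. Phys Rev E 2014;89(3).

\noindent
[8] Pavlov A, Proskurnikov A V, Steur E, van de Wouw N. Synchronization of networked oscillators under nonlinear integral coupling. IFAC-PapersOnLine 2018;51:56-61.

\noindent
[9] Waitman S, Bako L, Massioni P, Scorletti G, Fromion V. Incremental stability of Lur'e systems through piecewise-affine approximations. arXiv:1611.08327, 2016.

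\noindent
[10] Fromion V, Safonov M G, Scorletti G. Necessary and sufficient conditions for Lur'e system incremental stability. Proc European Control Conference 2003.

\noindent
[11] Molchanov A P, Pyatnitskii E S. Lyapunov functions determining the necessary and sufficient conditions for absolute stability of nonlinear nonstationary control systems. III. Avtomatika i Telemekhanika 1986;(5):38-49.

\noindent
[12] Aleksandrov V V, Zhermolenko V N. Criterion of absolute stability for third-order systems. Dokl Akad Nauk SSSR 1975;222:309-11.

\noindent
[13] Pyatnitskiy E S, Rapoport L B. Criteria of asymptotic stability of differential inclusions and periodic motions of time-varying nonlinear control systems. IEEE Trans Circuits Syst I 1996;43:219-29.

\noindent
[14] Margaliot M. Stability analysis of switched systems using variational principles: an introduction. Automatica 2006;42:2059-77.

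\noindent
[15] Horowitz I, Rosenbaum P. Non-linear design for cost of feedback reduction in systems with large parameter uncertainty. Int J Control 1975;21:977-1001.

\noindent
[16] Sontag E D. Smooth stabilization implies coprime factorization. IEEE Trans Automat Control 1989;34:435-43.

\end{document}
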